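\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\tb}{\mathtt b}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{A short proof of the adiabatic invariance of the Toda integrals\\ for the FPUT chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grava, Maspero, Mazzuca and Ponno proved that, in the Gibbs state at inverse temperature $\beta\gg1$, each Toda integral is nearly conserved by the periodic FPUT chain up to times of order $\beta$, uniformly in the number of particles. We give a short and elementary proof that works directly with the constrained Gibbs measure. A local reflection symmetry makes distant terms in the time derivative of a Toda integral exactly orthogonal, so no equivalence of ensembles is needed. The proof covers every value of the quartic coefficient for which the theorem is true, namely $\tb>1/3$. For $0<\tb\le 1/3$ we give a counterexample.
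\end{abstract}

{\bf Keywords:} FPUT chain, Toda integrals, adiabatic invariants, exchangeability.

\section{Introduction and Main Results}

We study periodic chains of $N$ particles with Hamiltonian
\begin{equation}\label{H}
H(p,r)=\sum_{j\in\Z/N\Z}\Big(\frac{p_j^2}{2}+V(r_j)\Big),\qquad r_j=q_{j+1}-q_j .
\end{equation}
The Fermi--Pasta--Ulam--Tsingou (FPUT) Hamiltonian $H_F$ and the Toda Hamiltonian $H_T$ correspond to
\[
V_F(x)=\frac{x^2}{2}-\frac{x^3}{6}+\tb\frac{x^4}{24}\quad(\tb>0),\qquad V_T(x)=e^{-x}+x-1 .
\]
The Toda chain is integrable \cite{Henon,Flaschka,Manakov}, and the two potentials agree through order three at the origin. One therefore expects the Toda integrals to move slowly under the FPUT flow at low temperature.

Grava, Maspero, Mazzuca and Ponno \cite{GMMP} proved this in the thermodynamic limit. They followed the scheme of Carati \cite{Carati} and Carati--Maiocchi \cite{CM}, which Maiocchi, Bambusi and Carati \cite{MBC} had applied to packets of FPUT modes. See \cite{BCM,Gallone} for recent surveys. The proof in \cite{GMMP} is the only one we know of. Its algebraic part derives a closed formula for the integrals by enumerating Motzkin paths, and analyses their quadratic parts through circulant matrices. Its probabilistic part compares the Gibbs measure with a tilted product measure to accuracy $1/N$, using an Edgeworth expansion in the local central limit theorem.

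We keep the scheme of \cite{Carati,CM} and dispense with both parts. In their place we use a reflection, two linear changes of variables and integration by parts. The only earlier result that we need is that the Toda flow conserves the Toda integrals.

\section{Statement of results}

\subsection{Toda integrals along the FPUT flow}

Let $X=\{x\in\R^N:\sum_jx_j=0\}$ and $n=\dim X=N-1$. The phase space is $\cM=X\times X$, and the equations of motion are
\begin{equation}\label{eom}
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=V'(r_j)-V'(r_{j-1}).
\end{equation}
The Gibbs measure $\bP$ is the probability measure on $\cM$ with Lebesgue density proportional to $e^{-\beta H_F}$. We write $\av f$, $\|f\|$ and $\sigma_f^2$ for the corresponding mean, $L^2$ norm and variance. The FPUT flow $\phi^t$ is global because $H_F$ has compact level sets. It preserves volume and $H_F$, and hence $\bP$.

The Lax matrix $L$ is the symmetric $N\times N$ matrix whose only nonzero entries are
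\[
L_{jj}=-p_j,\qquad L_{j,j+1}=L_{j+1,j}=e^{-r_j/2}.
\]
For $V=V_T$, equations \eqref{eom} give $\dot L=[B,L]$, where $B_{j,j+1}=-B_{j+1,j}=\frac12e^{-r_j/2}$ and all other entries of $B$ vanish \cite{Flaschka,Manakov}. So the Toda flow conserves the \emph{Toda integrals}
\[
J^{(m)}=\frac1m\operatorname{tr}L^m .
\]

\begin{theorem}[{\cite[Theorem 2.1]{GMMP}}]\label{main}
Let $\tb>1/3$ and $m\in\mathbb N$. There are $N_0,\beta_0,C_0,C_1>0$ such that, for all $N>N_0$, $\beta>\beta_0$ and $\delta_1,\delta_2>0$,
\begin{equation}\label{claim}
\bP\Big(\big|J^{(m)}\circ\phi^t-J^{(m)}\big|>\delta_1\sigma_{J^{(m)}}\Big)\le C_0\delta_2
\quad\text{whenever}\quad
|t|\le\frac{\delta_1\sqrt{\delta_2}\;\beta}{\big((\tb-1)^2+C_1\beta^{-1}\big)^{1/2}} .
\end{equation}
\end{theorem}

We obtain $C_1=1$. The other constants depend on $m$, and are uniform for $\tb$ in compact subsets of $(1/3,\infty)$. At $\tb=1$ the time scale is $\beta^{3/2}$.

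Since $V_F(x)=x^2(12-4x+\tb x^2)/24$, the condition $\tb>1/3$ says that $0$ is the unique global minimum of $V_F$. Equivalently, for some $c,C>0$,
\begin{equation}\label{coerc}
c\,(x^2+x^4)\le V_F(x)\le C\,(x^2+x^4).
\end{equation}
Convexity is not required. The theorem is stated in \cite{GMMP} for all $\tb>0$, but the proof there uses $\tb>1/3$ implicitly: otherwise the tilt $\theta(\beta)$ in assumption (V1) of \cite[Appendix C]{GMMP} is unbounded. No proof can avoid the condition.

\begin{proposition}\label{sharp}
For every $\tb\in(0,1/3]$, the conclusion of Theorem \ref{main} is false for $m=2$.
\end{proposition}

\subsection{Linear combinations of harmonic energies}

For completeness we also recover the two companion results of \cite{GMMP}. Fix $\ell\ge0$. Let $\cG=(g_{j-k})_{j,k}$ be a nonzero real symmetric circulant matrix, with $g_k=0$ unless $k\in\{-\ell,\dots,\ell\}$ modulo $N$, and put
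\[
G=p\cdot\cG p+r\cdot\cG r .
\]
Diagonalizing $\cG$ gives $G=2\sum_{j,k}g_k\cos(2\pi jk/N)\,E_j$, where $E_j$ is the energy of the $j$-th normal mode. Up to a factor, these are the packets considered in \cite{GMMP}.

\begin{theorem}[{\cite[Theorems 2.5 and 2.6]{GMMP}}]\label{packets}
There are $N_0,\beta_0,C>0$, depending only on $\ell$ and $\tb$, such that the following holds for $N>N_0$ and $\beta>\beta_0$.
\begin{itemize}
\item[(i)] If $\tb>1/3$, $0<\varepsilon<1/4$ and $|t|\le\beta^{1-2\varepsilon}((\tb-1)^2+\beta^{-1})^{-1/2}$, then
\[\bP(|G\circ\phi^t-G|>\beta^{-\varepsilon}\sigma_G)\le C\beta^{-2\varepsilon}.\]
\item[(ii)] With the flow and the Gibbs measure of $H_T$ in place of those of $H_F$, for all $t\in\R$ and $\delta>0$,
\[\bP(|G\circ\phi^t-G|>\delta\sigma_G)\le C\delta^{-2}\beta^{-1}.\]
\end{itemize}
\end{theorem}

\subsection{Ideas of the proof}

Write $J=J^{(m)}$, and let $D$ be its time derivative along the FPUT flow. As in \cite{CM,MBC,GMMP}, it is enough to bound $\|D\|$ from above and $\sigma_J$ from below.

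The function $D$ is a sum of $N$ local terms. The difficulty is that the constraints defining $\cM$ couple all sites, so that all $N^2$ pairs of terms might contribute to $\|D\|^2$. However, the $j$-th term changes sign when the variables near $j$ are reflected about $j$ and the rest of the chain is left alone. This operation only permutes the $p_i$ and the $r_i$, so it preserves $\bP$. Distant terms are therefore orthogonal. Permutation invariance is already used in \cite{MBC,GMMP} to organize averages. Combined with the sign change, it removes the need for correlation estimates.

What remains is a moment bound at a single site. We get it by shrinking $r_0$ and spreading the displacement over all other bonds, a deformation in the spirit of Mermin--Wagner arguments (see \cite{PS}). The lower bound on $\sigma_J$ is an instance of the Cram\'er--Rao argument (compare \cite{Cacoullos}), applied to the Gaussian momenta.

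Sections \ref{s:struct}--\ref{s:proof} contain the whole proof of Theorem \ref{main}. The appendices prove Proposition \ref{sharp} and Theorem \ref{packets}, and are not used in it.

\section{Local structure of the Toda integrals}\label{s:struct}

Since $J^{(1)}=0$ on $\cM$, we assume $m\ge2$, and we take $N>4m+1$. Through Section \ref{s:proof} we fix $\tb>1/3$ and write $V=V_F$. Constants, including those in $O(\cdot)$, never depend on $N$ or $\beta$.

The \emph{window} of $j$ consists of the variables $p_{j+i}$ with $|i|\le m$ and $r_{j+i}$ with $-m\le i<m$. The \emph{local reflection} $\tau_j$ acts on this window by
\[
p_{j+i}\leftrightarrow p_{j-i},\qquad r_{j+i}\leftrightarrow r_{j-i-1},
\]
and fixes all other variables. Let $\rho$ be the sum of the absolute values of the variables in the window of $0$. Regarding $J$ as a function on $\R^{2N}$, set
\[
h_j=\frac{\partial J}{\partial p_j}=-[L^{m-1}]_{jj}.
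\]

\begin{lemma}\label{struct}
The $h_j$ are translates of $h_0$. Each $h_j$ depends only on the window of $j$, and $h_j\circ\tau_j=h_j$. Moreover
\begin{equation}\label{taylor}
h_0=h_*+\sum_{|i|<m}(\alpha_ip_i+\gamma_ir_i)+O(\rho^2e^{C\rho}),\qquad \alpha_0+\gamma_0\ge1,
\end{equation}
where the numbers $h_*,\alpha_i,\gamma_i$ do not depend on $N$.
\end{lemma}

\begin{proof}
Expanding the matrix product, $[L^{m-1}]_{jj}$ is a sum over closed walks from $j$ with $m-1$ steps in $\{0,\pm1\}$. A pause at $i$ contributes a factor $-p_i$, and a step between $i$ and $i+1$ contributes $e^{-r_i/2}$. The walks stay in the window, and reflecting them about $j$ gives $h_j\circ\tau_j=h_j$.

Thus $h_0$ is a polynomial in the $p_i$ and $e^{-r_i/2}$ that does not depend on $N$, and the expansion is Taylor's formula. Every walk contributes nonnegatively to $\alpha_0$ and to $\gamma_0$. For odd $m$, the walk that goes back and forth between $0$ and $1$ contributes $(m-1)/2\ge1$ to $\gamma_0$. For even $m$, the walk that first pauses once and then does the same contributes $1$ to $\alpha_0$.
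\end{proof}

\section{Moments and Covariances}

Under $\bP$ the vectors $p$ and $r$ are independent, and the law of each is invariant under all permutations of the coordinates. As both have sum zero, all coordinates have mean zero. The vector $p$ is Gaussian, with $\beta\av{p_0p_i}=\delta_{0i}-1/N$.

\begin{lemma}\label{expmom}
For $N$ large and all $\beta>0$, one has $\av{e^{\beta V(r_0)/4}}\le C$.
\end{lemma}

\begin{proof}
Put $U(r)=\sum_jV(r_j)$. For any invertible linear map $T:X\to X$, a change of variables gives
\begin{equation}\label{cov}
\av{e^{\beta(U-U\circ T)}}=|\det T|^{-1}.
\end{equation}
By \eqref{coerc} we can fix $\lambda\in(0,1)$ such that $V(\lambda x)\le V(x)/4$ for all $x$. Taking $T=\lambda\,\mathrm{Id}$ in \eqref{cov}, we get
\begin{equation}\label{global}
\av{e^{\beta U/2}}\le\lambda^{-n}.
\end{equation}
Next we shrink $r_0$ alone:
\[
(Tr)_0=\lambda r_0,\qquad (Tr)_j=r_j+(1-\lambda)\frac{r_0}{n}\quad(j\ne0).
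\]
This map fixes the hyperplane $\{r_0=0\}$ of $X$ pointwise and multiplies $r_0$ by $\lambda$, so $\det T=\lambda$. If $|s|\le|x|/n$ and $n$ is large, then Young's inequality and \eqref{coerc} give a constant $A$ such that
\[
n\big(V(y+s)-V(y)\big)\le C\Big(|x||y|+|x||y|^3+\frac{x^2+x^4}{n}\Big)\le\frac14V(x)+AV(y).
\]
Apply this with $x=r_0$ and $y=r_j$ for each $j\ne0$, and use $V(\lambda r_0)\le V(r_0)/4$. The result is
\[
\tfrac12V(r_0)\le (U-U\circ T)+\tfrac AnU .
\]
For $n\ge2A$, the Cauchy--Schwarz and Jensen inequalities, with \eqref{cov} and \eqref{global}, now yield
\[
\av{e^{\beta V(r_0)/4}}^2\le\av{e^{\beta(U-U\circ T)}}\av{e^{\beta U/2}}^{2A/n}\le\lambda^{-1-2A}.\qedhere
\]
\end{proof}

\begin{corollary}
For $N$ large, $\beta\ge1$, $k\in\mathbb N$ and $a\ge0$,
\begin{gather}
\av{\rho^ke^{a\rho}}\le C_{k,a}\,\beta^{-k/2},\label{mom}\\
\beta\av{r_0r_i}=\delta_{0i}-\tfrac1N+O(\beta^{-1/2}).\label{rr}
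\end{gather}
\end{corollary}

\begin{proof}
For every $s>0$ and every coordinate $z$ we have $\langle e^{s\sqrt\beta|z|}\rangle\le C_s$. For $z=r_i$ this follows from Lemma \ref{expmom} and \eqref{coerc}, and for $z=p_i$ from Gaussianity. By H\"older's inequality the same holds for $z=\rho$. Since $\beta^{k/2}\rho^ke^{a\rho}\le k!\,e^{(a+1)\sqrt\beta\rho}$, we obtain \eqref{mom}.

The divergence of the vector field $re^{-\beta U}$ on $X$ has integral zero, so $\beta N\av{r_0V'(r_0)}=n$. Together with \eqref{mom}, this gives \eqref{rr} for $i=0$. For $i\neq0$, permutation invariance and $\sum_jr_j=0$ give $\av{r_0r_i}=-\av{r_0^2}/n$.
\end{proof}

\section{Variance Estimates}

\subsection{Upper bound on the time derivative}

\begin{proposition}\label{upper}
For $N$ large and $\beta\ge1$, one has $\|D\|^2\le CN\beta^{-4}\big((\tb-1)^2+\beta^{-1}\big)$.
\end{proposition}

\begin{proof}
Let $R=V_F-V_T$, so that $R'(x)=\frac{\tb-1}{6}x^3+O(x^4e^{|x|})$. The Toda flow conserves $J$, so by \eqref{eom} only the difference of the forces contributes to $D$:
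\[
D=\sum_jh_j\big(R'(r_j)-R'(r_{j-1})\big)=\sum_jD_j,\qquad D_j=(h_j-h_*)\big(R'(r_j)-R'(r_{j-1})\big).
\]
The second equality holds because the terms containing $h_*$ telescope.

The reflection $\tau_j$ fixes $h_j$ and exchanges $r_j$ with $r_{j-1}$. Hence $D_j\circ\tau_j=-D_j$. If the periodic distance between $j$ and $k$ exceeds $2m$, their windows are disjoint and $D_k\circ\tau_j=D_k$. Since $\tau_j$ preserves $\bP$, in that case
\[
\av{D_jD_k}=-\av{D_jD_k}=0 .
\]
Each of the remaining $(4m+1)N$ pairs contributes at most $\|D_0\|^2$ to $\|D\|^2$. By \eqref{taylor},
\[
|D_0|\le C\big(|\tb-1|\rho^4+\rho^5\big)e^{C\rho},
\]
and \eqref{mom} concludes the proof.
\end{proof}

\subsection{Lower bound on the variance of $J^{(m)}$}

\begin{proposition}\label{lower}
For $N$ and $\beta$ large, one has $\sigma_J^2\ge N/(16\beta^2)$.
\end{proposition}

\begin{proof}
For fixed $r\in X$, the vector field $p\mapsto p+r$ on $X$ has divergence $n$. Gaussian integration by parts therefore gives
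\[
\av{YF}=\av{(p+r)\cdot\nabla_pF},\qquad Y=\beta\,p\cdot(p+r)-n .
\]
We apply this to $F=1$, $Y$ and $J$, which are polynomials in $p$. The first two choices give $\av Y=0$ and
\[
\av{Y^2}=\beta N\av{2p_0^2+r_0^2}\le4N .
\]
The third, with \eqref{taylor}, \eqref{mom} and \eqref{rr}, gives
\[
\av{YJ}=N\av{(p_0+r_0)h_0}=\frac N\beta\Big(\alpha_0+\gamma_0+O\big(N^{-1}+\beta^{-1/2}\big)\Big)\ge\frac N{2\beta}.
\]
Since $\av Y=0$, the Cauchy--Schwarz inequality yields $\sigma_J^2\ge\av{YJ}^2/\av{Y^2}\ge N/(16\beta^2)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We have $J\circ\phi^t-J=\int_0^tD\circ\phi^s\,ds$, and the flow preserves $\bP$. Hence
\begin{equation}\label{flow}
\|J\circ\phi^t-J\|\le|t|\,\|D\|.
\end{equation}
By Markov's inequality and Propositions \ref{upper} and \ref{lower},
\[
\bP\big(|J\circ\phi^t-J|>\delta_1\sigma_J\big)\le\frac{t^2\|D\|^2}{\delta_1^2\sigma_J^2}
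\le C_0\,\frac{t^2\big((\tb-1)^2+\beta^{-1}\big)}{\delta_1^2\beta^2}.
\]
For the times in \eqref{claim}, with $C_1=1$, the right side is at most $C_0\delta_2$. This proves Theorem \ref{main}.\qed

\appendix

\section{Proof of Proposition \ref{sharp}}

We keep the notation $V=V_F$, $U$, $R$. For $m=2$ we have $J=\sum_j(p_j^2/2+e^{-r_j})$ and $h_j=p_j$. Given $r$, the derivative $D$ is thus a centered Gaussian of variance $Q/\beta$, where
\[
Q=\sum_j\big(R'(r_j)-R'(r_{j-1})\big)^2 .
\]
Suppose that \eqref{claim} holds, with $\beta_0\ge1$. Choose $\delta_2=1/(8C_0)$ and $\delta_1=\kappa t/\beta$, where $\kappa^2=((\tb-1)^2+C_1)/\delta_2$. Letting $t\downarrow0$, Fatou's lemma gives $\bP(|D|>\kappa\sigma_J/\beta)\le1/8$. A standard Gaussian exceeds $1$ in modulus with probability more than $1/4$. Therefore
\begin{equation}\label{nec}
\bP\big(Q>\kappa^2\sigma_J^2/\beta\big)\le\tfrac12\qquad\text{for all }N>N_0,\ \beta>\beta_0 .
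\end{equation}

\paragraph{Case $\tb<1/3$.}
Pick $x$ with $V(x)<0$, and fix $N>N_0$ so large that $U(x,-x/n,\dots,-x/n)<0$. Then $r=0$ does not minimize $U$ on $X$. At a minimizer all the $V'(r_j)$ are equal. If also $Q=0$, then all the $V_T'(r_j)$ are equal, which forces $r=0$. So $Q\ge c>0$ on a neighborhood of the compact set of minimizers. As $\beta\to\infty$ with $N$ fixed, Laplace's method shows that the probability of this neighborhood tends to $1$ and that $\sigma_J$ stays bounded. This contradicts \eqref{nec}.

\paragraph{Case $\tb=1/3$.}
Now $V(x)=x^2(x-6)^2/72$. We take $\beta=KN$ with $K\ge1$. The constants $C$ below are independent of $K$ and $N$.

\emph{Step 1: a bound on $\sigma_J$.} Let $Z(\beta)=\int_Xe^{-\beta U}dr_1\cdots dr_n$. Dropping $V(r_0)$ gives $Z(\beta/2)\le(C/\sqrt\beta)^n$. The set where all partial sums $r_1+\dots+r_k$ have modulus at most $\frac12\beta^{-1/2}$ has volume $\beta^{-n/2}$, and on it $\beta U\le CN$. Thus $\av{e^{\beta U/2}}=Z(\beta/2)/Z(\beta)\le C^N$, and Jensen's inequality gives
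\begin{equation}\label{KU}
\av{e^{KU/2}}\le C .
\end{equation}
Since $V(x)\ge x^2/2$ for $x\le0$,
\[
0\le\sum_j(e^{-r_j}-1)\le\sum_{j:\,r_j<0}|r_j|e^{|r_j|}\le\sqrt{2NU}\,e^{\sqrt{2U}} .
\]
The kinetic energy has variance $n/(2\beta^2)$, so \eqref{KU} yields $\sigma_J^2\le CN=C\beta/K$.

\emph{Step 2: reduction to one well.} We have $R'(0)=0$ and $R'(6)=e^{-6}-1$. Choose $\eta\in(0,1)$ so that $V(x)\le\eta$ implies either $|x|\le1$ and $|R'(x)|\le1/8$, or $|x-6|\le1$ and $|R'(x)|\ge7/8$. By Step 1 we can fix $K$ so that $\bP(U>\eta)\le1/4$ and $\kappa^2\sigma_J^2/\beta\le1/2$. Let
\[
E=\{r\in X:\ U\le\eta,\ \max_j|r_j|\le1\}.
\]
If $U\le\eta$ and $r\notin E$, then both alternatives occur among the $r_j$, because their sum is zero. They then occur at two adjacent indices, so $Q\ge9/16$. Hence \eqref{nec} forces $\bP(E)\ge1/4$ for all large $N$.

\emph{Step 3: $\bP(E)\to0$.} Let $w^i=6e_i-\frac6N(1,\dots,1)\in X$. The $N$ sets $E+w^i$ are disjoint. On $E$ we have $\sum_jr_j^2\le C$, and so $|\sum_jV'(r_j)|=|\sum_j(V'(r_j)-r_j)|\le C$. Taylor's formula gives
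\[
U(r+w^i)\le\sum_jV\big(r_j-\tfrac6N\big)+V\big(6+r_i-\tfrac6N\big)\le U(r)+C\big(N^{-1}+r_i^2\big).
\]
By convexity of the exponential, $\sum_ie^{-\beta U(r+w^i)}\ge Ne^{-CK}e^{-\beta U(r)}$ on $E$. Integrating over $E$, we get $1\ge Ne^{-CK}\bP(E)$. This contradicts Step 2 as $N\to\infty$.\qed

\section{Proof of Theorem \ref{packets}}

As in \cite{GMMP}, we write $G$ as a combination of Toda integrals plus a cubic remainder. The remainder is not odd under local reflections, so here we do compare with a product measure, by the classical method of Khinchin \cite{Khinchin}. A comparison up to a constant factor suffices. We use windows with $m=2\ell+2$, and take $N$ and $\beta$ large.

\begin{lemma}\label{cubic}
Let $f_0$ be a function of the window of $0$ with $|f_0|\le C\rho^3e^{C\rho}$, and let $f_j$ be its translates. Under either Gibbs measure, $\sum_jf_j$ has variance $O(N\beta^{-3})$.
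\end{lemma}

\begin{proof}
Let $V$ be $V_F$, $V_T$ or $x^2/2$, and put $W(x)=\beta V(x/\sqrt\beta)$. As $\beta\to\infty$ we have $W(x)\to x^2/2$. Also $W(x)\ge4|x|-C$, by \eqref{coerc} or by convexity. By dominated convergence, for $|\theta|\le1$ the mean of the probability density proportional to $e^{-W(x)-\theta x}$ tends to $-\theta$. So this mean vanishes for some $\theta(\beta)\to0$. The resulting density $u$ is at most $Ce^{-3|x|}$, and it converges pointwise to the standard Gaussian density $\varphi$.

Let $\chi$ be the characteristic function of $u$. Since $u$ is bounded and has at most three critical points, $\int|u'|\le C$, so $|\chi(s)|\le C/|s|$. Together with Taylor's formula near $0$ and the uniform convergence $\chi(s)\to e^{-s^2/2}$, this gives $|\chi(s)|\le(1+cs^2)^{-1/2}$. As $k,\beta\to\infty$, the functions $\chi(s/\sqrt k)^k$ therefore tend to $e^{-s^2/2}$ and are dominated by $(1+cs^2/2)^{-1}$. By Fourier inversion, $\sqrt k\,u^{*k}(\sqrt k\,x)\to\varphi(x)$ uniformly in $x$.

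It follows that any $k\le N/2$ of the variables $\sqrt\beta\,r_j$ have joint density
\[
\frac{u^{*(N-k)}(-x_1-\dots-x_k)}{u^{*N}(0)}\prod_{i=1}^ku(x_i)\le2\prod_{i=1}^ku(x_i).
\]
The same holds for the momenta, with $V=x^2/2$. Split $\sum_jf_j$ into three sums $S$ over arcs, each involving at most $N/2$ sites. Write $\mathbb E$ for expectation under the product measure, for which disjoint windows are independent. Then
\[
\sigma_S^2\le\av{(S-\mathbb ES)^2}\le4\,\mathbb E(S-\mathbb ES)^2\le CN\,\mathbb Ef_0^2\le CN\beta^{-3}.\qedhere
\]
\end{proof}

Let $0\le k\le\ell$. The diagonal entries of $L^{2k+2}$ are even in $p$, because a closed walk of even length has an even number of pauses. Expand them to second order and sum. The linear terms are multiples of $\sum_jr_j$, so on $\cM$
\[
J^{(2k+2)}=\mathrm{const}+p\cdot A_kp+r\cdot B_kr+\sum_jf_j,
\]
where $A_k,B_k$ are symmetric circulant matrices and the $f_j$ are as in Lemma \ref{cubic}. The quadratic part is conserved by the linearized Toda flow $\dot r=\partial p$, $\dot p=-\partial^{\top}r$, where $(\partial p)_j=p_{j+1}-p_j$. This says that $r\cdot(B_k-A_k)\partial p=0$ on $\cM$, so $B_k=A_k$ on $X$.

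The number $2(A_k)_{0i}$ counts the closed walks of length $2k+1$ from $0$ that pause exactly once, at $i$. It is independent of $N$, positive for $|i|\le k$, and zero otherwise. Solving a triangular system, we get $\cG=\sum_{k\le\ell}c_kA_k$ with $|c_k|\le C|g|$, where $|g|^2=\sum_kg_k^2$. Hence
\[
G=\sum_{k\le\ell}c_kJ^{(2k+2)}+F,\qquad\sigma_F^2\le C|g|^2N\beta^{-3}.
\]
On the other hand, $p$ is Gaussian and independent of $r$, so
\[
\sigma_G^2\ge\sigma^2_{p\cdot\cG p}=\frac2{\beta^2}\Big(N|g|^2-\big(\textstyle\sum_kg_k\big)^2\Big)\ge\dfrac{N|g|^2}{\beta^2}.
\]
Invariance of the measure gives $\|F\circ\phi^t-F\|\le2\sigma_F$. For the FPUT chain, \eqref{flow} and Proposition \ref{upper} then yield
\[
\frac{\|G\circ\phi^t-G\|^2}{\sigma_G^2}\le\frac C\beta+\frac{Ct^2}{\beta^2}\big((\tb-1)^2+\beta^{-1}\big).
\]
For the Toda chain the last term is absent. Both claims follow from Markov's inequality.\qed

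\end{document}
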